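\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\C{{\mathbb C}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Xc{{\mathscr X}}
\newcommand\Sc{{\mathscr S}}
\newcommand\Tc{{\mathscr T}}
\newcommand\Wc{{\mathscr W}}
\newcommand\gf{{\mathfrak g}}
\newcommand\mb{{\mathbf m}}
\newcommand\Ber{\operatorname{Ber}}
\newcommand\Res{\operatorname{Res}}
\newcommand\str{\operatorname{str}}
\newcommand\ad{\operatorname{ad}}
\newcommand\pr{\mathrm{pr}}
\newcommand\vol{\mathrm{vol}}

\begin{document}
\title[Integration over supermoduli with Ramond punctures]{Integration over the supermoduli of SUSY curves\\ with Ramond punctures}
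\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We integrate out the odd moduli of the superstring, in every genus and with any Neveu-Schwarz and Ramond punctures. SUSY curves with a logarithmic superdifferential form a smooth superspace, which has period coordinates and a canonical meromorphic projection. For any transverse theory of central charge $12$, the covariant integrand lifts to this superspace, and its direct image is Mandelstam's light-cone form. We prove that the light-cone form also determines the contribution of the poles of the projection, at collisions of every order, and that analytic regularization requires no contact terms.
\end{abstract}
\maketitle

\section{Introduction}

Superstring amplitudes are integrals over moduli spaces of supersymmetric (SUSY) curves. Spacetime bosons are attached to Neveu-Schwarz (NS) punctures and spacetime fermions to Ramond punctures. These spaces have been constructed \cite{BH,FKP}, and the next problem is to integrate over them. One would like to integrate over the odd moduli first, but this calls for a projection onto the ordinary moduli space. Donagi and Witten \cite{DW} showed that no holomorphic projection exists for $g\ge5$. The same is now known for $g\ge3$ \cite{CDN}, and with Ramond punctures in large genus \cite{DO}. In the Ramond case the geometry of the integrand is itself a current subject. A measure was constructed in \cite{DO2}, and a spinor-valued version is compared with conformal field theory in \cite{Do}; in positive genus that comparison is made at zero momentum and where the spin bundle has no $H^1$.

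There is an older prescription, due to Mandelstam \cite{Ma}, in which odd moduli do not appear. One takes an ordinary spin curve with an abelian differential $d\rho$, keeps only the transverse fields, and inserts the supercurrent $G$ at each zero of $d\rho$. Only physical states propagate, so that agreement between the two prescriptions is the classical route to unitarity. However, the resulting form is not square integrable where the zeros collide, and contact interactions were introduced to compensate for this \cite{GK,GS}.

The two prescriptions have been compared by path integral methods. The bosonic case is treated in \cite{GW,DG}. Berkovits \cite{Be} attached an odd parameter to each zero, and Aoki, D'Hoker and Phong \cite{ADP} compared the supersymmetric integrands away from the collisions. Ishibashi and Murakami \cite{IM1,IM2} dealt with the collisions by analytic continuation in the central charge, and Ishibashi \cite{Is} included Ramond states. The last three papers concern flat spacetime and use picture changing operators in place of supermoduli. The shape of formula \eqref{eq:intro} below, the odd parameters at simple zeros and the idea of analytic continuation all come from this literature. To our knowledge, no mathematical proof of the comparison has been given.

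Here we prove it on the supermoduli itself, for an arbitrary transverse theory, and we determine what happens at all collisions. There are three main results.

The first is geometric. Fix the residues and the $A$-periods of a logarithmic superdifferential $d\rho$. The SUSY curves carrying such a differential form a \emph{smooth} superspace $\Tc$, also for odd spin structures and where the cohomology of the spin bundle jumps. Locally $\Tc$ is the product of a space of periods and of one explicit unfolding for each zero (Theorem \ref{thm:periods}). Where the zeros $z_I$ are simple, there are canonical coordinates $(b_j,u_I\,|\,\zeta_I)$, hence a canonical projection $\pr$. It has poles at the collisions, but the symmetric functions of the colliding $u_I$ remain holomorphic (Proposition \ref{p:collisions}).

The second is a no-ghost theorem in every genus (Theorem \ref{thm:noghost}). Covariant integrands correspond bijectively to light-cone correlators. On the physical states attached to transverse states $\mb$, of any mass and in either sector, the covariant integrand is the direct image of a holomorphic volume form $\Omega$ on $\Tc$, and
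\begin{equation}\label{eq:intro}
\pr_*\Omega=\pm\, e^{p^-\cdot b}\,\Big\langle \mb\,\prod_I G(z_I)\Big\rangle\,db\,du\,.
\end{equation}
The proof uses only the super-Virasoro symmetry of the transverse theory.

The third concerns the poles of $\pr$. We show that the integral over the supermoduli can be recovered from the ordinary forms \eqref{eq:intro} alone, with no regulator: one integrates by parts in the symmetric functions of the $u_I$ and discards the boundary terms (Theorem \ref{thm:parts}). This fixes the contact terms to all orders. We also prove that analytic regularization has no pole at the critical value and gives the same integral (Theorem \ref{thm:analytic}). The corresponding statement is false for general regulators on a supermanifold. It holds here for the reason that makes the rational cohomology of the braid groups vanish above degree one.

All statements are at fixed loop momenta and concern smooth curves. We do not study convergence at the boundary of the moduli space.

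Section \ref{s:diff} constructs $\Tc$ and its coordinates. In Section \ref{s:ber} we show that the volume form of the period coordinates is horizontal for the action of superconformal vector fields, which expresses the cancellation between ghosts and longitudinal fields. Section \ref{s:noghost} compares the integrands, and Section \ref{s:int} the integrals.

\section{SUSY curves and superdifferentials}\label{s:diff}

We work with complex analytic supermanifolds and the Koszul sign rule. Formulas that are linear in a vector field are usually written for even fields; an odd field is first multiplied by an auxiliary odd constant. We fix a genus $g\ge0$ and $n=n_{NS}+n_R\ge2$ labelled punctures, with $n_R$ even, and put
$$\ell=2g-2+n,\qquad d=3g-3+n\,.$$
We assume $\ell>0$.

\subsection{Superconformal vector fields}
Let $\Xc\to\Sc$ be a local universal family of SUSY curves with punctures $P=\{x_1,\dots,x_n\}$. Its base is smooth of dimension $(d,\,2g-2+n_{NS}+n_R/2)$ \cite{BH,FKP}. We denote by $C\to S$ the underlying family of ordinary curves. Over $S$ one has $\Oc_\Xc=\Oc_C\oplus\mathcal L$, where $\mathcal L^2$ is the canonical bundle twisted by the Ramond points.

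Bases are shrunk freely. We write $R$ for the local ring of the base, which is $\Sc$ or a supermanifold mapping to it. If $Y\supset P$ is a finite set of marked points, sections over $\Xc\setminus Y$ are understood to be meromorphic along $Y$. The modules of such sections that we use are free and commute with base change.

Near $x\in Y$ choose superconformal coordinates $(z,\theta)$ centred at $x$. The odd distribution is spanned by $\partial_\theta+z^{1-2\epsilon}\theta\partial_z$, where $\epsilon=0$ at a Ramond puncture and $\epsilon=\frac12$ elsewhere. Give $z$ and $\theta$ the weights $1$ and $\epsilon$. Let $K_x=R((z))[\theta]$ and $K_x^+=R[[z]][\theta]$. The algebra $\gf_x$ of superconformal vector fields on the punctured formal disc has the topological basis
$$
L_m=-z^m\big(z\partial_z+(\tfrac m2+\epsilon)\theta\partial_\theta\big),\qquad
G_r=z^{r+\epsilon}\partial_\theta-z^{r+1-\epsilon}\theta\partial_z\,,
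$$
of weights $m\in\mathbb Z$ and $r\in\mathbb Z+\epsilon$ \cite{Wi}. Let $\gf_x^+$ be the part of weight $\ge0$ if $x\in P$, and of weight $\ge-1$ otherwise. If $E_Y$ is the algebra of vertical superconformal fields on $\Xc\setminus Y$, taking polar parts gives an injective map
$$\tau\colon E_Y\to Q_Y=\textstyle\bigoplus_{x\in Y}\gf_x/\gf_x^+\,.$$

A \emph{lift} of a vector field $\xi$ on the base is a field $\tilde\xi$ on $\Xc\setminus Y$ which projects to $\xi$ and preserves the odd distribution. Near $x$ it reads $\tilde\xi=\xi+v_x$ with $v_x\in\gf_x$. Lifts exist, and all the $v_x$ but one can be prescribed up to any weight, since a curve minus a point is affine. Over $\Sc$, the Kodaira-Spencer isomorphism says that $\tilde\xi\mapsto(v_x)$ identifies the lifts with $Q_Y$. Thus the tangent module $\Theta_\Sc$ is the cokernel of $\tau$.

\subsection{Superdifferentials}
Away from the punctures, closed relative one-forms are the same as sections of the relative Berezinian \cite[Section 8]{Wi}. In this way they can be multiplied by functions. Fix cycles $A_j,B_j$ which cut $C$ into a polygon containing all the points under consideration. Fix also complex numbers $p_1^+,\dots,p_g^+$, and nonzero numbers $k_1^+,\dots,k_n^+$ with sum zero.

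\begin{defin}\label{def:diff}
A superdifferential is a closed even relative one-form $d\rho$ on $\Xc\setminus P$ such that $\oint_{A_j}d\rho=2\pi i\,p_j^+$ and $\rho\in k_i^+\log z+K_{x_i}^+$ at $x_i$. Its $B$-periods are denoted $b_j$.
\end{defin}

Let $W_Y$ be the module of functions $f$ on the polygon, with poles in $Y$ and taken modulo constants, such that $df$ is a global form with zero $A$-periods. We write $b_j(f)$ for the $B$-periods. For a closed meromorphic form $\beta$, the bilinear relation reads
\begin{equation}\label{eq:bilinear}
\sum_x\Res_x(f\beta)=-\frac1{2\pi i}\sum_j b_j(f)\oint_{A_j}\beta\,.
\end{equation}
Taking polar parts gives a map
$$\sigma\colon W_Y\to H_Y=\textstyle\bigoplus_{x\in Y}K_x/K_x^+\,.$$
Over a closed point, $\sigma$ is bijective on the even part, and its odd part computes $H^\bullet(C,\mathcal L)$.

We omit the subscript when $Y=P$. There is an $N_0$ such that every monomial $a$ of weight $|a|<-N_0$, at any puncture, is congruent to some $w_a\in W$ modulo weights $\ge-N_0$. For $N\ge N_0$, the submodules $W_N\subset W$ and $H_N\subset H$ of weight $\ge-N$ are free of finite rank, and the $w_a$ with $|a|<-N$ span a complement of $W_N$.

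If in Definition \ref{def:diff} we allow terms of weight $\ge-N$, we get an affine bundle $\Wc_N\to\Sc$ modelled on $W_N$. Superdifferentials are therefore represented by the superspace
$$q\colon\Tc=\{\sigma=0\}\subset\Wc_N\longrightarrow\Sc\,.$$
Normalized differentials of the third kind are unique, so the ordinary space underlying $\Tc$ is again $S$. The odd fibres of $q$ jump together with $H^0(C,\mathcal L)$.

\subsection{Period coordinates}

\begin{lemma}\label{lem:normal}
Let $\rho$ be an even function on a family of SUSY curves over a smooth base. Suppose that, at a point of the central fibre which is not a puncture, the ordinary differential of $\rho$ has a zero of order $m\ge1$. Then there are superconformal coordinates in which
\begin{equation}\label{eq:normal}
\rho=\frac{z^{m+1}}{m+1}+\sum_{i=0}^{m-1}(t_i+\chi_i\theta)z^i,\qquad t_i,\chi_i\in R\,.
\end{equation}
They are unique up to $(z,\theta)\mapsto(c^2z,c\,\theta)$ with $c^{2m+2}=1$.
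\end{lemma}
\begin{proof}
Let $\mathcal N\subset R$ be the ideal generated by the odd elements. Modulo $\mathcal N$ the statement is the classical normal form of an unfolding of $z^{m+1}$ \cite{Le}, together with a choice of $\sqrt{dz}$. Let $f(z)$ be the resulting polynomial.

Consider a superconformal field $\varphi\partial_z+\frac12\varphi'\theta\partial_\theta+\psi(\partial_\theta-\theta\partial_z)$, where $\varphi(z)$ and $\psi(z)$ have coefficients in $\mathcal N^k$. Its exponential changes $\rho$ by $(\varphi-\psi\theta)f'$ modulo $\mathcal N^{k+1}$. By Weierstrass division by $f'$, exactly one such field modulo $\mathcal N^{k+1}$ takes a normal form modulo $\mathcal N^k$ to a normal form modulo $\mathcal N^{k+1}$. We conclude by induction.
\end{proof}

\begin{thm}[Period coordinates]\label{thm:periods}
The superspace $\Tc$ is smooth of dimension $(d,\ell)$. Consider a point at which $d\rho$ has zeros of orders $m_1,m_2,\dots$, and let $t_{a,i},\chi_{a,i}$ be the coefficients of \eqref{eq:normal} at the $a$-th zero. Then
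$$(b_j,\ t_{a,i}\ |\ \chi_{a,i}),\qquad 1\le j\le g,\quad 0\le i<m_a,$$
are local coordinates on $\Tc$, the $t_{a,0}$ being taken modulo a common translation.
\end{thm}
\begin{proof}
Put $\iota(v)=v\rho$. Over $\Tc$ there is a commutative square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
E_Y&\xrightarrow{\ \tau\ }&Q_Y\\
{\scriptstyle\iota_E}\big\downarrow\ \ &&\ \ \big\downarrow{\scriptstyle\iota_Q}\\
W_Y&\xrightarrow{\ \sigma\ }&H_Y
\end{array}
\end{equation}
Take $Y=P$. A tangent vector to $\bigcup_N\Wc_N$, together with a lift $\tilde\xi$ of its projection to $\Sc$, is the same as the pair $(v,f)=((v_x),\tilde\xi\rho)\in Q\oplus W$. Hence the tangent space is $(Q\oplus W)/E$. Since $\xi\rho=\tilde\xi\rho-v_x\rho$, the differential of the polar part is
$$(v,f)\mapsto\sigma f-\iota_Qv\,.$$
The tangent space to $\Wc_N$ is the inverse image of $H_N$.

We have $L_m\log z=-z^m$ and $G_r\log z=-z^{r-\epsilon}\theta$. As $k_i^+\neq0$, at a closed point $\iota_Q$ is triangular with invertible diagonal. So $\sigma$ is a submersion along $\Tc$. It follows that $\Tc$ is smooth, and that $\xi\mapsto\tilde\xi\rho$ identifies $\Theta_\Tc$ with $W/\iota E$.

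At a closed point, the functions $e\rho$ with $e\in E$ are the functions on $\Xc\setminus P$ whose two components vanish to order at least $m_a$ at the $a$-th zero. Now $C\setminus P$ is affine, and differentials of the second kind with poles in $P$ have arbitrary periods. Thus an element of $W/\iota E$ is freely determined by its $B$-periods and its jets at the zeros, modulo a common constant. For $\tilde\xi\rho$ these are $\xi b_j$ and $\sum_i(\xi t_{a,i}+\xi\chi_{a,i}\,\theta)z^i$, because $\tilde\xi-\xi$ is regular at the zeros. The given functions are therefore coordinates. Finally, $\sum m_a=\ell$ and $g+\ell-1=d$.
\end{proof}

Let $\Tc^\circ$ and $S^\circ$ be the dense open loci where the zeros $Z=\{z_1,\dots,z_\ell\}$ are simple. We call $S\setminus S^\circ$ the \emph{discriminant}. At $z_I$ we write \eqref{eq:normal} as
$$\rho=u_I+\tfrac12z^2+\zeta_I\theta\,,$$
and we fix the additive constant of $\rho$ by $\sum u_I=0$.

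\begin{defin}
The light-cone projection $\pr\colon\Tc^\circ\to S^\circ$ is the morphism $(b,u\,|\,\zeta)\mapsto(b,u)$. The flat volume is $\vol=[db\,du\,|\,d\zeta]$, where $db=\prod db_j$ and $du=\prod_{I>1}d(u_I-u_1)$.
\end{defin}

Other choices of branches and labels change $(b,u)$ by affine maps. They permute the $\zeta_I$ and multiply them by fourth roots of unity. So $\Tc^\circ$ is canonically split, and $\vol^4$ is well defined. One may also let the $A$-periods vary. They become further even coordinates, by the same proof, and the splitting is then independent of the homology basis.

\begin{prop}\label{p:reglue}
Over $\Tc^\circ$, the pair $(\Xc,d\rho)$ is obtained from the split family $\pr^*(\Xc_S,d\rho)$ by regluing a disc at each $z_I$ by
$$\gamma_I=\exp(-\zeta_IG_{-3/2})\,.$$
\end{prop}
\begin{proof}
Let $(w,\eta)$ be coordinates on the split family with $\rho=u_I+w^2/2$. Glue in a disc with coordinates $(z,\theta)$ by
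$$w=\gamma_Iz=z+\zeta_I\theta/z,\qquad \eta=\gamma_I\theta=\theta-\zeta_I/z\,.$$
Then $\rho=u_I+z^2/2+\zeta_I\theta$, so $d\rho$ is a superdifferential on the new family, with the same periods. Its classifying morphism $\Tc^\circ\to\Tc^\circ$ preserves $(b,u\,|\,\zeta)$, and is therefore the identity.
\end{proof}

\subsection{Collisions of zeros}

\begin{prop}\label{p:collisions}
Near any point of $\Tc$ the following hold.
\begin{enumerate}
\item The projection $\pr$ is meromorphic. If $\nu$ is a local generator of $\Ber\Tc$, the function $J=(\vol/\nu)^4$ is meromorphic, and its restriction $\Delta$ to $S$ is a reduced equation of the discriminant.
\item The elementary symmetric functions of the $u_I$ which merge at a given zero are holomorphic on $\Tc$. Together with the $b_j$, and subject to $\sum u_I=0$, they define a finite holomorphic map germ $\Lambda\colon\Tc\to\C^d$.
\end{enumerate}
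\end{prop}
\begin{proof}
The coordinates $u_I,\zeta_I$ of the zeros which merge at the $a$-th zero depend only on the $t_{a,i}$ and $\chi_{a,i}$. They are computed by the finite procedure of Lemma \ref{lem:normal}. So they are polynomials in these parameters, in a critical point $z$ of the ordinary polynomial $f$, and in $f''(z)^{\pm1/4}$. This gives the meromorphy. It also shows that, up to a unit, $J$ is a product of one factor for each $a$.

Consider a double zero,
$$\rho=\tfrac13z^3-tz+t_0+(\chi_0+\chi_1z)\theta\,.$$
In a Morse coordinate $w$ at $z=\pm\sqrt t$, this is a constant plus $w^2/2+\chi(w)\eta$, where $\chi=(\chi_0+\chi_1z)(dz/dw)^{1/2}$. Apply the exponential of $\psi(\partial_\eta-\eta\partial_w)$, with $\psi=(\chi-\chi(0))/w$. This replaces $\chi\eta$ by $\chi(0)\eta-\psi\chi$, and the constant term of $-\psi\chi$ is $\chi(0)\chi'(0)=\chi_0\chi_1/f''$. Hence
\begin{equation}\label{eq:A2}
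u_\pm=t_0\mp\Big(\frac23t^{3/2}-\frac{\chi_0\chi_1}{2\sqrt t}\Big),\qquad
\zeta_\pm=(\pm2\sqrt t)^{-1/4}(\chi_0\pm\chi_1\sqrt t)\,.
\end{equation}
The Berezinian of this change of variables is a constant times $t^{1/4}(1+\frac38\chi_0\chi_1t^{-2})$. Thus the factor of $J$ is
\begin{equation}\label{eq:J}
t\,\big(1+\tfrac32\chi_0\chi_1t^{-2}\big)\,.
\end{equation}
Moreover, $u_++u_-=2t_0$ and $(u_+-u_-)^2=\frac{16}9t^3-\frac83t\chi_0\chi_1$ are holomorphic.

At a general point of the discriminant, one zero is double and the others are simple. So the assertions about $\Delta$ and about holomorphy hold in codimension one, hence everywhere. On $S$, the map $\Lambda$ is given by the Lyashko-Looijenga maps of the unfoldings, which are finite \cite{Lo}.
\end{proof}

\section{Berezinians and the flat volume}\label{s:ber}

We let the lifts act on determinant lines by normal ordering. This construction is well known; see \cite{BS} for ordinary curves and \cite{Mx} for the NS case. We recall it in the form we need.

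\subsection{Derivations of Berezinians}
Let $f\colon E\to Q$ be an even map of free $R$-modules which is invertible modulo maps of finite rank. Its Berezinian line $\Ber(f)$ plays the role of $\Ber E\otimes(\Ber Q)^{-1}$. It is unchanged by perturbations of finite rank, and it has a canonical generator $1_f$ when $f$ is invertible.

Let $\nabla^E,\nabla^Q$ be derivations over a vector field $\xi$, such that $\nabla f=\nabla^Qf-f\nabla^E$ has finite rank. After adding trivial summands of finite rank, perturb $f$ to an invertible map $f'$, and set
$$\nabla1_{f'}=-\str(f'^{-1}\nabla f')\,1_{f'}\,.$$
This derivation of $\Ber(f)$ does not depend on $f'$, because
$$\xi\log\Ber(f'^{-1}f'')=\str(f''^{-1}\nabla f'')-\str(f'^{-1}\nabla f')\,.$$
The definition and the Leibniz rule give the following properties.
\begin{enumerate}
\item[(a)] The isomorphism $\Ber(f_2f_1)\simeq\Ber(f_1)\otimes\Ber(f_2)$ is horizontal.
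\item[(b)] For a direct sum of maps, only the diagonal blocks of $\nabla^E$ and $\nabla^Q$ contribute. In finite rank one gets the usual induced derivation. In particular, if $\nabla f=0$ and the kernel and cokernel are free, one gets the derivation induced by them.
\item[(c)] The construction preserves commutators. Adding operators $A^E,A^Q$ of finite rank to $\nabla^E,\nabla^Q$ adds the scalar $\str A^E-\str A^Q$.
\end{enumerate}

We apply this to the lines
$$\Ber(\tau)=\Ber\Sc,\qquad\lambda=\Ber(\sigma),\qquad \Kc=\Ber\Sc\otimes\lambda^{-1}.$$
Let $p_+$ be the projection onto $\gf_x^+$ or $K_x^+$ given by the weights, and let $p_-=1-p_+$. A lift $\tilde\xi$ acts naturally on $E_Y$ and $W_Y$, and it acts on $Q_Y$ and $H_Y$ by $\xi+p_-v_xp_-$. We obtain derivations $\nabla_{\tilde\xi}$ of the three lines. Enlarging $Y$ extends $\tau$ and $\sigma$ by isomorphisms. By (b), this changes neither the lines nor the action of the lifts that are regular at the new points.

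By (c), on $\Ber\Sc$ and on $\lambda$ we have
\begin{equation}\label{eq:curv}
\begin{gathered}
{}[\nabla_{\tilde\xi},\nabla_{\tilde\xi'}]-\nabla_{[\tilde\xi,\tilde\xi']}=\sum_{x\in Y}c_x(v_x,v_x'),\\
c_x(A,B)=\str(p_-Ap_+Bp_--p_-Bp_+Ap_-)\,.
\end{gathered}
\end{equation}
The cocycle of $\Kc$ is the difference of these two.

\begin{lemma}\label{lem:cocycle}
The cocycle $c_x$ is that of a super-Virasoro module of central charge $c$ on which the vector field $L_0$ is made to act by $L_0-h$, where
$$
\begin{array}{c|cccc}
 &c&h\ (\mathrm{NS})&h\ (\mathrm{Ramond})&h\ (x\notin P)\\ \hline
\Ber\Sc&15&1/2&5/8&0\\
\lambda&3&0&1/8&0\\
\Kc&12&1/2&1/2&0
\end{array}
$$
\end{lemma}
\begin{proof}
An even cocycle of weight zero is determined by its values on the pairs $(L_m,L_{-m})$. This follows from the cocycle identity for $(L_{-2r},G_r,G_r)$ and, in the Ramond case, for $(L_{-1},G_1,G_0)$.

The operator $L_{-m}L_m$ multiplies $L_j$, $G_r$, $z^j$ and $z^{r-\epsilon}\theta$ respectively by
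$$(j-m)(j+2m),\qquad(r-\tfrac m2)(r+\tfrac{3m}2),\qquad j(j+m),\qquad(r+\tfrac m2)^2\,.$$
For $m>0$, the number $-c_x(L_m,L_{-m})$ is its supertrace over the basis vectors which $L_m$ moves from the image of $p_-$ to that of $p_+$. Summing gives $c_x(L_m,L_{-m})=\frac c{12}(m^3-m)+2mh$ with the stated values.
\end{proof}

\subsection{The flat volume is horizontal}
Since $\Tc$ is the transverse zero locus of $\sigma$ in $\Wc_N$, adjunction gives
\begin{equation}\label{eq:adj}
\Ber\Tc\simeq q^*\Kc\,.
\end{equation}
By the proof of Theorem \ref{thm:periods}, the only cohomology of the total complex of \eqref{eq:square} is $\Theta_\Tc$, and \eqref{eq:adj} computes its Berezinian by rows. This remains so for $Y\supset P$.

Work now over $\Tc^\circ$, and take $Y=P\cup Z\cup\{y\}$. Here $y$ is an auxiliary point of the split family at which $\rho$ takes a constant value. We use the \emph{flat coordinates}, in which
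$$\rho=k_i^+\log z\ \text{ at }x_i,\qquad \rho=u_I+\tfrac12z^2+\zeta_I\theta\ \text{ at }z_I,\qquad\rho=\rho(y)+z\ \text{ at }y\,.$$
By Proposition \ref{p:reglue}, $\Xc\setminus Y$ is pulled back from $S^\circ$.

\begin{prop}\label{p:horizontal}
One has $\nabla_{\tilde\xi}\vol=0$ in the following cases.
\begin{enumerate}
\item $\xi=\partial/\partial\zeta_I$, and $\tilde\xi$ is its trivial lift to the pulled back family.
\item $\xi$ is a constant field in the coordinates $(b,u)$, the lift is induced by a vector field on the ordinary family $C\setminus y$, and the $v_x$ with $x\ne y$ have sufficiently large weight.
\end{enumerate}
\end{prop}
\begin{proof}
We compute the Berezinian of \eqref{eq:square} by columns:
\begin{equation}\label{eq:columns}
q^*\Kc\simeq\Ber(\iota_E)\otimes\Ber(\iota_Q)^{-1}.
\end{equation}
Since $Y\supset Z$, the map $\iota$ identifies $E_Y$ with the functions on $\Xc\setminus Y$, and $\gf_x$ with $K_x$. So the kernel of $\iota_E$ is spanned by $\partial_\rho=\iota^{-1}(1)$, and the $B$-periods identify its cokernel with $R^g$. The map $\iota_Q$ is surjective. Its kernel is $\bigoplus_IK_{z_I}^+/\iota\gf_{z_I}^+$, with the basis $1,\theta$ at each zero.

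In the resulting exact sequence
$$0\to R\to R^{\ell|\ell}\to\Theta_\Tc\to R^g\to0\,,$$
the basis of $R^{\ell|\ell}$ goes to $\pm\partial/\partial u_I$, $\pm\partial/\partial\zeta_I$, and the last map is $(db_j)$. Hence $\vol$ is, up to sign, the generator of \eqref{eq:columns} defined by these bases. We use property (a).

(1) Here $\tilde\xi\rho=0$. So $\iota_E$ is horizontal, and so are the bases of its kernel and cokernel. At $x\neq z_I$ we have $v_x=0$ and $\iota$ does not involve $\zeta_I$, so these points do not contribute. At $z_I$ we have $\tilde\xi=\gamma_I\xi\gamma_I^{-1}$. This operator commutes with $\iota$, so that $\nabla\iota_Q$ has finite rank.

All the data at $z_I$ are defined over $\C[\zeta_I]$, and they are homogeneous if $\zeta_I$ is given the weight $\frac32$. The contribution of $z_I$ to $\nabla\vol/\vol$ is thus an element of $\C[\zeta_I]$ of weight $-\frac32$. It must vanish.

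(2) Now $f=\tilde\xi\rho$ is a function on the ordinary polygon. Write $df=\varphi\,d\rho$. The function $\varphi$ is regular away from $y$ and vanishes to high order on $P\cup Z$. For $e\in E_Y$,
$$\tilde\xi(e\rho)=[\tilde\xi,e]\rho+\varphi\cdot e\rho\,.$$
Let differential operators act on $E_Y$ and $\gf_x$ through $\iota$. Then $\iota$ intertwines $\ad\tilde\xi+\varphi$ with $\tilde\xi$.

Suppose first that we use $\ad\tilde\xi+\varphi$ in place of $\ad\tilde\xi$ on $E_Y$ and $Q_Y$. Then $\iota_E$ and its bases are horizontal. So is $\iota_Q$: at $y$ the map $\iota$ commutes with $p_\pm$, and at the other points the derivations preserve $\gf_x^+$ and $K_x^+$. The basis of $\ker\iota_Q$ is horizontal because $v_{z_I}K_{z_I}^+\subset\iota\gf_{z_I}^+$. Hence the modified derivation kills $\vol$.

It remains to show that $\varphi$, viewed as a derivation over the zero vector field, acts by zero on $\Ber(\tau)$. Since $C\setminus y$ is affine, we can write $df=\sum g_k\,df_k$, where $f_k,g_k$ are regular away from $y$ and the $g_k$ vanish to high order on $P\cup Z$. Then
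$$\varphi=\sum_k[g_k\partial_\rho,f_k]\,.$$
The operators $g_k\partial_\rho$ and $f_k$ act on $\Ber(\tau)$ by scalars. So, as in \eqref{eq:curv}, $\varphi$ acts by
$$-\sum_{k}\sum_{x\in Y}c_x(g_k\partial_\rho,f_k)\,.$$
For $x\neq y$, the operator inside the supertrace strictly raises weights, so $c_x=0$. At $y$, both operators act in the same way on the two summands of $K_y=R((z))\oplus\theta R((z))$. These summands have opposite parity, so $c_y=0$ as well.
\end{proof}

\section{Covariant integrands and light-cone correlators}\label{s:noghost}

\subsection{Transverse blocks}
Attach to $x_i$ a graded module $M_i$ of central charge $12$ over the NS or Ramond algebra, according to the type of $x_i$. We assume only that $L_0$ is diagonalizable, with eigenvalues whose real parts are bounded below. To each point of $Y\setminus P$ attach the vacuum module of central charge $12$, induced from a vector $|0\rangle$ killed by $\gf_x^+$. Let $M_Y$ be the tensor product of these modules with $R$.

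A lift acts on $M_Y$ by $\xi+\sum v_x$, where $L_0$ acts at the punctures by $L_0-\frac12$. By Lemma \ref{lem:cocycle}, the induced action on $M_Y\otimes\Kc^{-1}$ is a true representation.

\begin{defin}
A transverse block is an $R$-linear map $\Psi^\perp\colon M_Y\to\Kc$ which commutes with all lifts.
\end{defin}

Equivalently, it is a horizontal functional on the module $\mathcal V$ of $E_Y$-coinvariants of $M_Y\otimes\Kc^{-1}$, which carries a flat connection. Blocks can be pulled back along any base change, by the chain rule.

At a puncture, the group of $\gf_x^+$ consists of the products
\begin{equation}\label{eq:group}
\gamma=\exp(v)\exp(\varepsilon G_0)\exp(tL_0),
\end{equation}
where $v$ has positive weight, and the odd parameter $\varepsilon$ occurs only in the Ramond case. This group acts on $M_i$. The next lemma adapts standard facts about conformal blocks \cite{TUY}.

\begin{lemma}\label{lem:blocks}
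\begin{enumerate}
\item Evaluation on $|0\rangle$ identifies the blocks for $Y$ with those for $P$.
\item If the coordinates at a puncture are replaced by $(\gamma z,\gamma\theta)$, then $\Psi^\perp\circ\gamma$ is a block for the new coordinates.
\item Restriction to the underlying ordinary base is a bijection on blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $E_Y/E_P=\bigoplus_{x\notin P}\gf_x/\gf_x^+$. By the Poincar\'e-Birkhoff-Witt theorem, $M_Y\otimes\Kc^{-1}$ is induced from the $E_P$-module $M_P\otimes\Kc^{-1}$. So the coinvariants agree. The connections agree too, since both can be computed with lifts that are regular outside $P$.

(2) It is enough to take $\gamma=\exp v$ with $v\in\gf_x^+$. Add a parameter $t$ to the base, change the coordinates by $\exp(tv)$, and put $\Psi_t=\Psi^\perp\circ\exp(tv)$. In the new coordinates the trivial lift of $\partial_t$ is $\partial_t+v$. It preserves $\gf_x^+$ and $K_x^+$, so it acts on $\Kc$ as $\partial_t$. Therefore it commutes with $\Psi_t$.

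It also commutes with every lift $\tilde\xi$ coming from the original base, hence with $[\tilde\xi,\Psi_t]$. This means that $[\tilde\xi,\Psi_t]\circ\exp(-tv)$ is independent of $t$, and it vanishes at $t=0$.

(3) The odd coordinates of the base and the corresponding covariant derivatives generate a full matrix algebra acting on $\mathcal V$. This algebra commutes with the even covariant derivatives. So $\mathcal V$, with its connection, is the tensor product of the Grassmann algebra with the restriction of $\mathcal V$ to the ordinary base.
\end{proof}

\subsection{The longitudinal fields}
Fix complex numbers $p_j^-$, and numbers $k_i^-$ with sum zero. At $x_i$ expand
$$\rho=k_i^+\log z+\sum_a\rho_a\,a$$
over the monomials $a$. Let $\rho_1$ be the constant coefficient, $\rho_-$ the coefficients of negative weight, and $\rho_+$ the remaining ones.

We realize the Fock module $F_i$ of the two longitudinal superfields as the span of the distributions
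$$e^{k_i^-\rho_1}\,U(\rho_+)\,\partial^\alpha\delta(\rho_-),\qquad U\text{ a polynomial}\,.$$
The oscillators with index $+$ are $k_i^+$, the $m\rho_{z^m}$ and the odd coefficients. Those with index $-$ are the derivatives $\partial_a=\partial/\partial\rho_a$. A field $v\in\gf_{x_i}$ acts by
\begin{equation}\label{eq:sugawara}
-\sum_a:(v\rho)_a\,\partial_a:\ ,
\end{equation}
where the colons place the $\rho_-$ on the right. In terms of oscillators these are the usual generators of central charge $3$, with $L_0$ shifted as in the row $\lambda$ of Lemma \ref{lem:cocycle}.

On $F=R\otimes\bigotimes F_i$, an element $f\in W$ defines two currents. The first, $j^+(f)$, is multiplication by $\sum_i\Res_{x_i}(f\,d\rho)$. The second, $j^-(f)$, is the derivative in the direction $f$.

\begin{defin}\label{def:covariant}
A covariant integrand with loop momenta $p^\pm$ is an $R$-linear map $\Psi\colon F\otimes M_P\to\Ber\Sc$ which commutes with all lifts and satisfies
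\begin{equation}\label{eq:ward}
\Psi\circ\big(j^\pm(f)+p^\pm\cdot b(f)\big)=0\qquad\text{for all }f\in W\,.
\end{equation}
\end{defin}

These are the Ward identities of the chiral superstring integrand in the operator formalism \cite{AG}. The matter has central charge $15$, and the ghosts are accounted for by the action on $\Ber\Sc$. Any further symmetry of the transverse theory only imposes additional conditions on the factor $M_P$.

Given $\Phi\in F$ and a large $N$, let $\Phi_N$ be the distribution obtained by keeping the delta factors of weight $\ge-N$. Set
\begin{equation}\label{eq:long}
\Psi^\parallel(\Phi)=\int_{\Wc_N/\Sc}\Phi_N\,e^{p^-\cdot b}\ \in\ \Ber W_N\otimes(\Ber H_N)^{-1}=\lambda\,.
\end{equation}
The additive constant of $\rho$ drops out because $\sum k_i^-=0$. The even coefficients in $\rho_-$ are coordinates on the ordinary fibres. So the integral consists of finitely many differentiations and a Berezin integral. It is holomorphic on all of $\Sc$ and independent of $N$.

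\begin{prop}\label{p:factor}
The covariant integrands are exactly the maps $\Psi^\parallel\otimes\Psi^\perp$, where $\Psi^\perp$ is a transverse block. The block is uniquely determined.
\end{prop}
\begin{proof}
The map $\Psi^\parallel$ satisfies \eqref{eq:ward}. For $j^+$ this is \eqref{eq:bilinear}, and for $j^-$ it is integration by parts.

We show next that $\Psi^\parallel$ identifies the quotient of $F$ by these relations with $\lambda$. Consider $K=\bigoplus_iK_{x_i}/R$ with its residue pairing. Choose a complement $K'$ to $W$, spanned by the even monomials of positive weight and by a set of odd monomials which differs finitely from the set of those of weight $\ge0$. For instance, take the odd monomials that are not leading terms of elements of $W$ at the closed point.

The orthogonal $K'^\perp$ is also a complement to $W$. At the closed point this is clear for the even part, and the odd part of $W$ is its own orthogonal by Serre duality. Both decompositions extend over $R$ by Nakayama's lemma.

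The delta function of an odd variable is the variable itself. So the delta function $\delta'$ of $K'$, multiplied by the exponentials, lies in $F$, and it generates $F$ under the oscillators. It is killed by the derivatives along $K'$ and by the linear functions defined by $K'^\perp$. Hence it generates $F$ under the $j^\pm(f)$ alone, and its class spans the quotient. As $K=W\oplus K'$, the element $\Psi^\parallel(\delta')$ generates $\lambda$. This proves the claim. The solutions of \eqref{eq:ward} are thus the products of $\Psi^\parallel$ with linear maps $M_P\to\Kc$.

It remains to prove that $\Psi^\parallel$ commutes with a lift $\tilde\xi=\xi+v$. Let $\pi_N\colon W\to W_N$ be the projection along the $w_a$, and write $\pi_N\tilde\xi=\xi+A$ in a basis of $W_N$. Let $B$ be the truncation of $v$ to $H_N$. For large $N$, the remaining diagonal blocks on $W$ and on $H$ coincide under $w_a\mapsto a$. By (b), the generator of $\lambda$ given by the bases has logarithmic derivative $\str A-\str B$.

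Let $\Xi$ be the vector field on $\Wc_N$ over $\xi$ whose horizontal sections satisfy $\pi_N\tilde\xi\rho=0$. Its divergence along the fibres is $-\str A$, and
$$\Xi\rho_a=-(v\rho)_a+r_a,\qquad\Xi b_j=b_j(r),\qquad\text{where }\ r=\sum_{|a|<-N}(v\rho)_a\,w_a\,.$$
The coefficients of $r$ are linear in coordinates whose weight is within a fixed distance of $-N$. For a constant state $\Phi$ and large $N$, these coordinates kill $\Phi_N$, and also $\partial_a\Phi_N$ for $|a|\ge-N_0$. Since $r_a=0$ for $-N\le|a|<-N_0$, the terms in $r$ do not contribute. Reordering the other terms as in \eqref{eq:sugawara} gives
$$\Xi\big(\Phi_Ne^{p^-\cdot b}\big)=\big((v\Phi)_N+\str B\cdot\Phi_N\big)e^{p^-\cdot b}\,.$$
Let $I(\Phi)$ be the coefficient of \eqref{eq:long} in the chosen generator. Then
$$\xi I(\Phi)=I(v\Phi)+(\str B-\str A)\,I(\Phi)\,.$$
The last term cancels the derivative of the generator.
\end{proof}

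\subsection{Physical states}
The group \eqref{eq:group} acts simply transitively on $k_i^+\log z+K_{x_i}^+$. Indeed, if $\rho=\gamma(k_i^+\log z)$, the coefficients of weight zero are $-k_i^+t$ and $-k_i^+\varepsilon$. The coefficients of $v$ are then found recursively, as polynomials in $\rho_+$.

Let $m\in M_i$ satisfy the mass shell condition
\begin{equation}\label{eq:shell}
(k_i^+k_i^-+L_0-\tfrac12)\,m=0\,.
\end{equation}
Then $\gamma m$, as a function of $\rho$, is $e^{k_i^-\rho_1}$ times a polynomial. So it defines a state
$$\Phi_m=(\gamma m)\,\delta(\rho_-)\in F_i\otimes M_i\,.$$
By construction $\Phi_m$ is killed by $\gf_{x_i}^+$. In other words, it is a physical state, of weight $\frac12$ or $\frac58$. Conversely, a physical state with no derivatives of $\delta$ is an equivariant function of $\rho$, so it has this form. These are the states of Del Giudice, Di Vecchia and Fubini \cite{DDF}. The classical no-ghost theorem says that they represent the physical spectrum \cite{GT,LZ}; we shall not use this fact.

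\subsection{The comparison of the integrands}
The following definition involves only ordinary spin curves with an abelian differential. It is written in the flat coordinates.

\begin{defin}\label{def:lc}
A light-cone correlator is a linear functional $\langle\ \rangle$ on $M_{P\cup Z}$, depending holomorphically on a point of $S^\circ$, with the following properties.
\begin{enumerate}
\item It is invariant under $E_{P\cup Z}$, where $L_0$ acts by $L_0-\frac12$ at the punctures and by $L_0+\frac32$ at the zeros.
\item Let $\langle T\mb\rangle$ be the meromorphic quadratic differential with local expansions $\sum_k\langle L_k\mb\rangle z^{-k-2}dz^2$, with the same shifts. It exists by \textup{(1)} and Serre duality. Then
\begin{equation}\label{eq:variation}
d\langle\mb\rangle=\sum_I\Res_{z_I}\frac{\langle T\mb\rangle}{d\rho}\;du_I+\frac1{2\pi i}\sum_j\oint_{A_j}\frac{\langle T\mb\rangle}{d\rho}\;db_j\,.
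\end{equation}
\end{enumerate}
\end{defin}

The shifts subtract the Schwarzian derivative of $\rho$, so $T$ is the stress tensor in the coordinate $\rho$. Equation \eqref{eq:variation} says that the transverse Hamiltonian moves the interaction points and lengthens the handles. For free bosons, equations of this type define the Bergman tau function \cite{KK}. We write $G(z_I)$ for an insertion of $G_{-3/2}|0\rangle$ at $z_I$.

\begin{thm}[No-ghost theorem in genus $g$]\label{thm:noghost}
Near any point of $S^\circ$ there is a natural bijection $\Psi\leftrightarrow\langle\ \rangle$ between covariant integrands and light-cone correlators.

Let $\Psi$ be a covariant integrand on $\Sc$, and let $\mb=m_1\otimes\dots\otimes m_n$, where the $m_i$ satisfy \eqref{eq:shell}. Write $\Phi_\mb=\bigotimes\Phi_{m_i}$. Then there is a section $\Omega$ of $\Ber\Tc$, holomorphic on all of $\Tc$, such that $\Psi(\Phi_\mb)=q_*\Omega$ and, on $\Tc^\circ$,
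\begin{equation}\label{eq:main}
\Omega=e^{p^-\cdot b}\,\Big\langle\mb\,\prod_{I=1}^\ell\big(1+\zeta_IG(z_I)\big)\Big\rangle\,\vol\,.
\end{equation}
In particular \eqref{eq:intro} holds, with a sign fixed by the parities and the orderings.
\end{thm}

Here $q_*$ is the direct image of Berezinians, transposed to $q^*$. It is defined because $q$ is the identity on $S$.

\begin{proof}
Write $\Psi=\Psi^\parallel\otimes\Psi^\perp$. Pull $\Psi^\perp$ back to $\Tc$, and pass to the coordinates in which $\rho=k_i^+\log z$, by Lemma \ref{lem:blocks}(2). Call the resulting block $\Psi^\flat$. By \eqref{eq:adj} it takes values in $\Ber\Tc$. Set
$$\Omega=e^{p^-\cdot b}\,\Psi^\flat(\mb)\,.$$
In \eqref{eq:long}, the factor $\delta(\rho_-)$ of $\Phi_\mb$ restricts the integrand to $\Tc$, by the adjunction \eqref{eq:adj}. There the other factor gives $\Psi^\perp(\bigotimes\gamma m_i)=\Psi^\flat(\mb)$. Hence $\Psi(\Phi_\mb)=q_*\Omega$.

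Over $\Tc^\circ$, extend $\Psi^\flat$ to $Y=P\cup Z\cup\{y\}$ by Lemma \ref{lem:blocks}(1). Let $\langle\ \rangle$ be the restriction of $\Psi^\flat/\vol$ to $S^\circ$. By Proposition \ref{p:factor} and Lemma \ref{lem:blocks}, covariant integrands correspond bijectively to blocks over $S^\circ$. We must show that the equations of a block over $S^\circ$ are those of Definition \ref{def:lc}.

\emph{Vertical fields.} Over $S^\circ$, an element $e\in E_Y$ acts on $\Kc$ by a scalar $t(e)$, which vanishes when $e$ is odd. For ordinary vector fields $e,e'$, consider the global one-form
$$\partial_\rho^3(e\rho)\cdot e'\rho\cdot d\rho\,.$$
Its local residues are bilinear forms of weight zero. On $(L_m,L_{-m})$ they equal $m^3$ at a puncture, $m^3-4m$ at a zero, and $m^3-m$ at $y$. The cocycle of $\Kc$ takes the values $m^3$, $m^3-m$ and $m^3-m$ at these points.

The residue theorem and \eqref{eq:curv} therefore give
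\begin{equation}\label{eq:t}
t(e)=-\tfrac32\sum_I\big(\text{coefficient of $L_0$ in $e$ at $z_I$}\big)
\end{equation}
whenever $e$ is a commutator. Commutators span the ordinary vector fields on the affine curve $C\setminus Y$, because
$$[f\partial_\rho,f'\partial_\rho]+[\partial_\rho,ff'\partial_\rho]=2f(\partial_\rho f')\partial_\rho$$
for any two functions $f,f'$. So \eqref{eq:t} holds for all $e$, and commuting with the vertical fields is condition (1).

\emph{Horizontal fields.} Assume (1), and let $\xi$ be a constant field in $(b,u)$. It is now enough to test one lift for each state $\mathbf n\in M_{P\cup Z}$ with constant coefficients. Choose it as in Proposition \ref{p:horizontal}(2), with weights so large that the $v_x$ with $x\neq y$ kill $\mathbf n$. Put $f=\tilde\xi\rho$. Near $y$, the ordinary part of $v_y$ is $f\partial_z$. As $\nabla_{\tilde\xi}\vol=0$, the equation of a block is
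$$\xi\langle\mathbf n\rangle=\big\langle\mathbf n\otimes v_y|0\rangle\big\rangle=-\Res_y\Big(f\,\frac{\langle T\mathbf n\rangle}{d\rho}\Big)\,.$$
The function $f$ has $B$-periods $\xi b_j$. To as high an order as we wish, it vanishes on $P$ and equals $\xi u_I$ at $z_I$. By \eqref{eq:bilinear}, the equation is \eqref{eq:variation}. This proves the bijection.

\emph{Odd coordinates.} The trivial lift of $\partial/\partial\zeta_I$ acts on $M_Y$ as $\gamma_I(\partial/\partial\zeta_I)\gamma_I^{-1}$, since the cocycle vanishes on the span of $G_{-3/2}$ and $L_{-3}$. So it kills $(\prod_I\gamma_I)\mathbf n$ for every constant $\mathbf n$. By Proposition \ref{p:horizontal}(1), the function $\Psi^\flat((\prod_I\gamma_I)\mathbf n)/\vol$ does not depend on the $\zeta_I$. It therefore equals $\pr^*\langle\mathbf n\rangle$. By linearity we may take
$$\mathbf n=\mb\otimes\bigotimes_I\gamma_I^{-1}|0\rangle=\mb\otimes\bigotimes_I(1+\zeta_IG_{-3/2})|0\rangle\,,$$
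and this gives \eqref{eq:main}.
\end{proof}

\begin{remark}
One can check directly that the leading pole of \eqref{eq:main} cancels at a double zero. Put $\beta=\chi_0\chi_1/t^2$. The flat volume contributes $t^{1/4}(1+\frac38\beta)$. The correlator behaves like $t^{-1/4}$, whose pull-back by $\pr$ is $t^{-1/4}(1+\frac18\beta)$, by \eqref{eq:A2}. The singularity $8(z_+-z_-)^{-3}$ of two supercurrents contributes $1-\frac12\beta$. Indeed $\frac38+\frac18-\frac12=0$.
\end{remark}

\section{Integration across the discriminant}\label{s:int}

A closed string has two chiral halves. Let $\Tc'$ be a second superspace of superdifferentials, with the same ordinary family and the same $k^+,p^+$. Its spin structure and the types of its punctures may be different. For the heterotic string one takes instead $\Tc'=S$, with the identity as projection and $J'=\Delta$.

Let $\Gamma$ be the smooth supermanifold along the diagonal of $\Tc\times\overline{\Tc'}$ \cite{Wi}. Its functions are smooth in the even coordinates and polynomial in the two sets of odd ones. Nilpotent changes of coordinates act by Taylor expansion. We normalize signs so that the Berezin integral of $\Omega\,\overline{\Omega'}$ in a chart is the wedge product of the two chiral Berezin integrals.

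Let $\varphi$ be a smooth function with compact support on the analogous supermanifold for $\Sc\times\overline{\Sc'}$. Theorem \ref{thm:noghost} gives
\begin{equation}\label{eq:transfer}
\int\varphi\,\Psi(\Phi_\mb)\,\overline{\Psi'(\Phi_{\mb'})}=\int_\Gamma q^*\varphi\cdot\Omega\,\overline{\Omega'}\,.
\end{equation}
The integrand on the right is smooth. On the other hand, the light-cone forms
$$\omega=\pr_*\Omega,\qquad\omega'=\pr_*\Omega'$$
have poles on the discriminant, and in general $\omega\wedge\overline{\omega'}$ is not locally integrable. We give two ways of recovering the integral over $\Gamma$.

\subsection{Integration by parts}
Take a neighbourhood $U\subset S$ of any point, over which the maps $\Lambda,\Lambda'$ of Proposition \ref{p:collisions} are defined. They have the same restriction $\Lambda_0$ to $U$, and we choose $U$ so that $\Lambda_0$ is proper onto an open set $V\subset\C^d$. The coordinate fields of $V$ lift to meromorphic fields $\partial_1,\dots,\partial_d$ on $U$. They act on forms by Lie derivative.

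\begin{thm}\label{thm:parts}
The light-cone forms can be written as finite sums
\begin{equation}\label{eq:decomp}
\omega=\sum_\alpha(-\partial)^\alpha\omega_\alpha,\qquad\omega'=\sum_\beta(-\partial)^\beta\omega'_\beta\,,
\end{equation}
where the $\omega_\alpha,\omega'_\beta$ are holomorphic top forms on $U$. For \emph{any} such expressions and any $\varphi\in C_c^\infty(V)$,
\begin{equation}\label{eq:parts}
\int_\Gamma\varphi(\Lambda,\overline{\Lambda'})\,\Omega\,\overline{\Omega'}=\sum_{\alpha,\beta}\int_U\Lambda_0^*\big(\partial^\alpha\bar\partial^\beta\varphi\big)\ \omega_\alpha\wedge\overline{\omega'_\beta}\,.
\end{equation}
\end{thm}
\begin{proof}
Choose a chart of $\Tc$ over $U$, with coordinate projection $\varpi$. Write $\Lambda=\Lambda_0\circ\varpi+\vartheta$. By Proposition \ref{p:collisions}, $\vartheta$ is nilpotent and holomorphic. Put
$$\omega_\alpha=\varpi_*(\vartheta^\alpha\Omega)/\alpha!\,,$$
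and define $\omega'_\beta$ in the same way. Taylor's formula gives \eqref{eq:parts} for these forms. Where $\Lambda_0$ is a local isomorphism we have $\pr=\Lambda_0^{-1}\circ\Lambda$, and the same formula, integrated by parts, gives \eqref{eq:decomp}.

We must show that the right-hand side of \eqref{eq:parts} does not depend on the expressions chosen. By symmetry it is enough to prove the following. If $\sum(-\partial)^\alpha\eta_\alpha=0$ with holomorphic $\eta_\alpha$, then
$$\sum_\alpha\int_U(\partial^\alpha\psi)\,\eta_\alpha\wedge\overline{\eta'}=0$$
for every holomorphic $\eta'$ and every $\psi\in\Lambda_0^*C_c^\infty(V)$.

Let $f$ be the Jacobian of $\Lambda_0$. For $\operatorname{Re}s\gg0$, integration by parts gives
$$\sum_\alpha\int_U|f|^{2s}(\partial^\alpha\psi)\,\eta_\alpha\wedge\overline{\eta'}=s\int_U|f|^{2s}f^{-k}\,\psi\;\eta(s)\wedge\overline{\eta'}$$
for some $k$ and some holomorphic form $\eta(s)$, polynomial in $s$.

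Locally there is a Bernstein equation $D(s)f^{s+1}=B(s)f^s$, in which the polynomial $B$ has negative rational roots \cite{Ka}. Apply its conjugate $k$ times. This expresses
$$B(s)B(s+1)\cdots B(s+k-1)\,|f|^{2s}f^{-k}$$
through derivatives of $|f|^{2s}(\bar f/f)^k$, which is locally integrable and holomorphic in $s$ near $0$. So the distribution $|f|^{2s}f^{-k}$ has no pole at $s=0$. Setting $s=0$ proves the claim.
\end{proof}

The functions $\varphi(\Lambda,\overline{\Lambda'})$ include cutoffs equal to $1$ near any given point. Their products and quotients are locally of the same kind, so they furnish partitions of unity. Theorem \ref{thm:parts} thus determines the contribution of every collision from $\omega$ and $\omega'$ alone.

\subsection{Analytic regularization}
Choose the generators in Proposition \ref{p:collisions} so that $J$ and $J'$ have the same restriction $\Delta$ to $S$.

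\begin{defin}
A regulator is an even function $\mathcal R$ on $\Gamma|_{S^\circ}$ which, near each point of $S$, has the form $e^\psi J\overline{J'}$, where $\psi$ is smooth on $\Gamma$ and real on $S$.
\end{defin}

Regulators exist globally, by a partition of unity applied to their logarithms. If $\Psi^\flat(\mb)$ generates $\Ber\Tc$, one can take for $J^{-1/4}$ the correlator in \eqref{eq:main}, which has central charge $12$. In this sense, inserting $\mathcal R^s$ continues the central charge to $12-48s$, as in the proposal of \cite{IM1}.

Let $\Sigma\subset S$ be the closed locus where some zero has order at least $3$. We use the Riemann-Hilbert correspondence in the following form \cite{Bj}. The $\Dc_S$-module $\Oc_S[\Delta^{-1}]$ is regular holonomic. Its simple subquotients have the same supports as those of the perverse sheaf $j_!\C[d]$, where $j\colon S^\circ\to S$ is the inclusion. The next lemma is a form of Arnold's theorem on the rational cohomology of braid groups \cite{Ar}.

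\begin{lemma}\label{lem:arnold}
No nonzero coherent subquotient of the $\Dc_S$-module $\Oc_S[\Delta^{-1}]$, on any open subset of $S$, is supported in $\Sigma$.
\end{lemma}
\begin{proof}
Let $D_k$ parametrize a point of $S$ together with points $y_1,\dots,y_k$ such that $2\sum y_i$ is contained in the divisor of zeros of $d\rho$. In the coordinates of Theorem \ref{thm:periods}, this amounts to factoring the derivative of each polynomial \eqref{eq:normal} as a product of factors $(z-y_i)^2$ and a monic cofactor. The only constraint is the linear condition that the roots have sum zero. So $D_k$ is smooth of dimension $d-k$, and the map $\pi_k\colon D_k\to S$ is finite. No component of $D_k$ maps into $\Sigma$.

Let $\mathcal A_k$ be the part of $\pi_{k*}\C$ which is antisymmetric in the $y_i$. Tuples with repetitions do not contribute to it. Hence its stalk is the $k$-th exterior power of the vector space spanned by the multiple zeros. The alternating sums of pull-backs therefore form an exact sequence
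$$0\to j_!\C\to\mathcal A_0\to\mathcal A_1\to\mathcal A_2\to\cdots\,.$$
So $j_!\C[d]$ is an iterated extension of the perverse sheaves $\mathcal A_k[d-k]$.

Each of these is a direct summand of a finite direct image of the constant sheaf of a manifold. It is thus a sum of intersection complexes, whose supports are images of components of $D_k$. None of these supports lies in $\Sigma$, even locally.
\end{proof}

\begin{thm}[Absence of contact terms]\label{thm:analytic}
Let $\mathcal R$ be a regulator, and let $\mu$ be any smooth Berezinian density on $\Gamma$ with compact support. The ordinary integral
$$I(s)=\int_{S^\circ}\pr_*(\mathcal R^s\mu)$$
converges for $\operatorname{Re}s\gg0$ and has a meromorphic continuation. This continuation is holomorphic at $s=0$, and
$$I(0)=\int_\Gamma\mu\,.$$
\end{thm}
\begin{proof}
We may work in a small chart and assume $\mathcal R=J\overline{J'}$, since $e^{s\psi}$ is smooth, entire in $s$, and equal to $1$ at $s=0$.

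For $\operatorname{Re}s\gg0$, the density $\mathcal R^s\mu$ vanishes to high order on the discriminant. As $\pr$ is meromorphic, the direct images by $\pr$ and by the coordinate projection then differ by a total derivative with no boundary contribution. So $I(s)=\int_\Gamma\mathcal R^s\mu$.

Regard $\Delta$ as a function of the even coordinates. We claim that locally
\begin{equation}\label{eq:claim}
J^s=D(s)\,\Delta^s,
\end{equation}
where $D(s)$ is a differential operator in the even coordinates, with coefficients holomorphic on $\Tc$, which is rational in $s$ and regular at $s=0$.

Suppose first that we are outside $\Sigma$. In the coordinates of Theorem \ref{thm:periods}, $J$ is, up to a unit, a product of factors \eqref{eq:J} in separate variables. For each factor,
$$t^s\big(1+\tfrac32\chi_0\chi_1t^{-2}\big)^s=\Big(1+\frac{3\chi_0\chi_1}{2(s-1)}\,\partial_t^2\Big)\,t^s\,.$$
Property \eqref{eq:claim} is preserved by holomorphic changes of coordinates, since a nilpotent shift acts through a finite Taylor series. It is also preserved when $J$ is multiplied by a unit $e^\phi$. Indeed, conjugation by $e^{s\phi}$ preserves differential operators that are polynomial in $s$, and the nilpotent part of $\phi$ contributes a polynomial in $s$. So the claim holds outside $\Sigma$, in any chart.

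For the general case, let $\C[s]_{(s)}$ be the ring of rational functions regular at $0$. As in \cite{Bei}, consider the $\Dc_S$-module
$$
\mathcal P=\big(\Oc_S[\Delta^{-1}]\otimes\C[s]_{(s)}\big)\Delta^s\ \big/\ \big(\Dc_S\otimes\C[s]_{(s)}\big)\Delta^s\,.
$$
Let $B$ be a local Bernstein polynomial of $\Delta$. The class of $\Delta^{s-k}$ is killed by $B(s-1)\cdots B(s-k)$, which vanishes at $0$ to order at most $\deg B$. Hence $s^{\deg B}\mathcal P=0$.

Each $s^i\mathcal P/s^{i+1}\mathcal P$ is a quotient of $\Oc_S[\Delta^{-1}]$. By Lemma \ref{lem:arnold}, $\mathcal P$ has no nonzero section supported in $\Sigma$. Now expand $J^s$ in the odd coordinates. The coefficients define sections of $\mathcal P$, and we have shown that these vanish outside $\Sigma$. So they vanish everywhere, which is \eqref{eq:claim}.

Apply the claim to both $J$ and $J'$. For $\operatorname{Re}s\gg0$ we get
$$\mathcal R^s=D(s)\,\overline{D'}(s)\,|\Delta|^{2s}\,,$$
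where the bar conjugates the coefficients and the derivatives, but not $s$. The distribution $|\Delta|^{2s}$ is meromorphic in $s$, and it is holomorphic at $0$ with value $1$. So $\mathcal R^s$ continues meromorphically, and its value at $0$ is the smooth function $(D(0)1)\,\overline{(D'(0)1)}$. Setting $s=0$ in \eqref{eq:claim} over $S^\circ$ shows that $D(0)1=D'(0)1=1$.
\end{proof}

\begin{remark}
The theorem depends on the geometry of the collisions. For the holomorphic function $J=t_1t_2+\theta_1\theta_2$ on $\C^{2|2}$, the top coefficient of $(J\bar J)^s$ is $s^2|t_1t_2|^{2s-2}$. It tends to a nonzero multiple of the delta function as $s\to0$. In our situation, such terms are excluded at simultaneous double zeros by the product structure of Theorem \ref{thm:periods}, and at all higher collisions by Lemma \ref{lem:arnold}.
\end{remark}

Combining \eqref{eq:transfer} with Theorems \ref{thm:noghost} and \ref{thm:analytic}, we obtain the comparison of the integrals.

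\begin{corol}
In every genus, for any NS and Ramond punctures, any spin structures and any smooth cutoff $\varphi$ with compact support,
$$
\int\varphi\,\Psi(\Phi_\mb)\,\overline{\Psi'(\Phi_{\mb'})}
=\bigg[\int_{S^\circ}\pr_*\big(\mathcal R^s\,q^*\varphi\cdot\Omega\,\overline{\Omega'}\big)\bigg]_{s=0}\,.
$$
Here $\Omega$ and $\Omega'$ are given in terms of light-cone correlators by \eqref{eq:main}, and $\pr_*$ is the Berezin integral over the $\zeta_I$ and $\bar\zeta'_I$. \qed
\end{corol}

\end{document}
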